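\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{exple}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\ov}{\overline}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

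\title{Hasse principle for motives of orthogonal flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a quadratic form over a number field. We prove a Hasse principle for direct summands of arbitrary rank in the Chow motive of any product of varieties of isotropic flags of $q$. The principle extends to all absolutely simple groups of types $B_n$, $C_n$, $F_4$ and $G_2$, while modulo $2$ it fails for a group of type ${}^2A_3$. We also express the canonical $2$-dimensions of the orthogonal Grassmannians of $q$ through the local Witt indices.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the splitting behavior of quadratic forms and semisimple groups comes from direct sum decompositions of Chow motives. Such decompositions were studied by Vishik for quadrics \cite{Vi04}, by Petrov, Semenov and Zainoulline for generically split varieties \cite{PSZ08}, and by Karpenko for general projective homogeneous varieties \cite{Ka13}, \cite{Ka10b}.

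A non-degenerate quadratic form $q$ defines a series of varieties, the Grassmannians $Y_k$ of its totally isotropic $k$-dimensional subspaces. The two ends of the series, the quadric $Q=Y_1$ and the maximal Grassmannian, are the best understood. For the other $Y_k$ even the canonical $2$-dimension has been computed only under additional hypotheses (see \cite{Ma09}, \cite{Ka11}).

Over a number field $F$ one may ask whether these motives are controlled by the completions $F_v$. For Tate summands of $M(Q)$ this is the Hasse--Minkowski theorem. Borovoi, Semenov and Zhykhovich \cite{BSZ} proved it for binary summands: if $N$ is a sum of two Tate motives and every $M(Q_{F_v})$ has a summand geometrically isomorphic to $N$, then so does $M(Q)$. They deduced the complete decomposition of $M(Q)$ when $F$ has at most one real place. Motivic isomorphisms of quadrics over number fields had been studied earlier by Hoffmann \cite{Ho15}. Here we allow summands of any rank, and we replace the quadric by an arbitrary product of flag varieties of $q$.

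By a \emph{flag variety of $q$} we mean the variety of flags of totally isotropic subspaces of given dimensions, or one of its connected components. For a geometrically cellular $F$-variety $X$ put $\ov X=X_{\ov F}$. A cycle class on $\ov X$ is \emph{rational} if it comes from $X$. It is \emph{locally rational} if it comes from $X_{F_v}$ for every place $v$ and every $F$-embedding $\ov F\to\ov{F_v}$. By Rost nilpotence \cite{CM06}, a locally rational projector on a product $X$ of flag varieties defines a direct summand of each $M(X_{F_v})$, unique up to isomorphism.

We prove the following.

\begin{mainthm}[Theorem~\ref{main}]\label{A}
Let $q$ be a quadratic form over a number field $F$, and let $X$ be a finite product of flag varieties of $q$. Take coefficients in $\F_2$ or in $\Z$. Then every locally rational projector $\rho$ on $\ov X$ is conjugate to a rational projector by a locally rational automorphism of $M(\ov X)$. In particular, $M(X)$ has a direct summand which over every $F_v$ is isomorphic to the summand defined by $\rho$.
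\end{mainthm}

For $X=Q$ and $\rho$ of rank two this gives the theorem of \cite{BSZ}. In rank four one really has to prescribe the projector, and not only the geometric isomorphism class of the summand; see Remark~\ref{binary}.

Main Theorem~\ref{A} remains true for projective homogeneous varieties under absolutely simple groups of types $B_n$, $C_n$, $F_4$, $G_2$, and under special unitary groups of hermitian forms over quadratic extensions (Corollary~\ref{groups}). It is natural to hope for the same statement for all absolutely simple groups. With $\F_2$-coefficients this is false.

\begin{mainthm}[Theorem~\ref{counter}]\label{B}
Over every number field there is an absolutely simple group of type ${}^2A_3={}^2D_3$ whose variety $Y$ of Borel subgroups carries a locally rational projector $\rho$ modulo $2$ such that no direct summand of $M(Y)$ is geometrically isomorphic to $(\ov Y,\rho)$.
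\end{mainthm}

The proof of Main Theorem~\ref{A} also yields an explicit formula for the canonical $2$-dimension of $Y_k$ (Corollary~\ref{cdim}). This dimension can be much larger than all its local values (Example~\ref{ex}).

The main step is to compare rational and locally rational cycles on $Y_k$ modulo numerical equivalence over $F(Y_k)$. Section~\ref{s:local} derives obstructions to local rationality on powers of $Q$ by passing from one place to another. Section~\ref{s:global} constructs a global cycle in every case that is not obstructed; as in \cite{BSZ}, it comes from a multiple of a Pfister form close to $q$ in the Witt ring. Section~\ref{s:num} matches the two by adapting Vishik's theory of the $J$-invariant \cite{Vi05} to non-maximal Grassmannians. Working modulo numerical equivalence over function fields follows \cite{Vi19}. The passage from cycles to summands in Section~\ref{s:proof} is modelled on Karpenko's theory of upper motives \cite{Ka13} and on the going down theorem of De Clercq \cite{DC10}.

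We do not prove that every locally rational cycle on $X$ is rational. Nor do we treat products of flag varieties of different forms, groups of types $E_6$, $E_7$, $E_8$, or the integral analogue of Main Theorem~\ref{B}.

\section{Cycles on powers of excellent quadrics}\label{s:local}

From now on $F$ is a number field and $q$ has dimension $D\ge3$. (For $D\le2$ the flag varieties are finite, and Main Theorem~\ref{A} follows from Chebotarev's theorem.) Coefficients are in $\F_2$ unless stated otherwise.

We write $R(X)\subset H(X)\subset\Ch(\ov X)$ for the graded rings of rational and of locally rational classes. Both are preserved by pull-backs and push-forwards. By Chebotarev's theorem the elements of $H(X)$ are Galois invariant. The class of a point is denoted by $\pt$, and a correspondence $a\times a'$ acts by $x\mapsto\deg(ax)\,a'$.

We index the standard basis of $\Ch(\ov Q)$ \cite[\S68]{EKM} starting from the middle. Let
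$$\Lambda=\{u\in\Z\mid 0<u<D,\ u\not\equiv D \bmod 2\}.$$
Let $h$ be the hyperplane class. For $u\in\Lambda$ put $h_u=h^{(D-1-u)/2}$, and let $l_u$ be the class of a linear subspace of dimension $(D-1-u)/2$. For $u=1$ there are two such classes, $l_1$ and $l_1+h_1$. Symbols with an index outside $\Lambda$ are zero. Then
$$h\cdot h_u=h_{u-2},\qquad h\cdot l_u=l_{u+2},\qquad \deg(h_u\,l_{u'})=\delta_{uu'},$$
and $l_u$ is rational over a field $E$ if and only if $\dim(q_E)_\an<u$.

For $x\in\Z$ and $m\ge1$ let $|x|_m$ be the distance from $x$ to $2^{m+1}\Z$. Put
\begin{equation}\label{bm}
s_v=\dim(q_{F_v})_\an,\qquad b_m=\max_v|s_v|_m .
\end{equation}
Thus $b_m\le2^m$ and $b_m\equiv D\bmod 2$. Put also
$$S_m(v)=\{u\in\Lambda\mid 2^m-|s_v|_m<u<|s_v|_m\}.$$
Suppose that $2^{n-1}<s_v\le2^n$. Then $S_m(v)$ is empty for $m>n$, the set $S_n(v)$ lies between $2^n-s_v$ and $s_v$, and the sets with $m<n$ do not change when $s_v$ is replaced by $2^n-s_v$. By induction, $S_1(v),S_2(v),\dots$ is a partition of $\{u\in\Lambda\mid u<s_v\}$ into intervals, listed in increasing order. We say that $u$ has \emph{level $m$ at $v$} if $u\in S_m(v)$, and level $\infty$ if $u>s_v$.

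The form $(q_{F_v})_\an$ is excellent. It defines nested anisotropic $m$-fold Pfister forms $\pi_m$, one for each $m$ with $S_m(v)\neq\emptyset$. By \cite{Ro98} and \cite[Corollary~7.2]{KM02}, the motive $M(Q_{F_v})$ is a direct sum of Tate motives and of one twist of the Rost motive of $\pi_m$ for every $m$ and every $u\in S_m(v)$. The two Tate motives of this twist lie in the dimensions of $l_u$ and $h_{2^m-u}$.

A \emph{locally rational functional} on $Q^n$ is a multilinear map of the form
$$\lambda(x_1,\dots,x_n)=\deg\big(\alpha\cdot(x_1\times\dots\times x_n)\big),\qquad\alpha\in H(Q^n).$$

\begin{lem}\label{local}
Let $\lambda$ be a locally rational functional on $Q^n$, and let $u_1,\dots,u_n\in\Lambda$, at most two of them being equal to $1$. Assume that the minimum $m$ of their levels at a place $v$ is finite. Then
$$\sum_{t:\ u_t\in S_m(v)}\lambda(l_{u_1},\dots,l_{u_{t-1}},h_{2^m-u_t},l_{u_{t+1}},\dots,l_{u_n})=0 .$$
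\end{lem}

\begin{proof}
We work over $F_v$. If $m=1$, the discriminant is non-trivial, and some Galois automorphism sends $l_1$ to $l_1+h_1$ and fixes the other basis elements. Since $\lambda$ is invariant, the claim follows if only one $u_t$ equals $1$. If two of them do, apply invariance to the pairs $(h_1,l_1)$ and $(l_1,l_1)$ in these two positions. We get $\lambda(h_1,h_1)=0$ and then $\lambda(h_1,l_1)+\lambda(l_1,h_1)=0$.

Let $m\ge2$. For $j\ge m$ with $S_j(v)\ne\emptyset$ choose nested quadrics $P_j$ given by $(2^{j-1}+1)$-dimensional subforms of $\pi_j$. The Rost motive of $\pi_j$ is the summand of $M(P_j)$ defined by $1\times\pt+\pt\times1$. For $u\in S_j(v)$, its embedding into $M(Q_{F_v})$ is a rational cycle $1\times x+\pt\times x'$ on $P_j\times Q$, where $x'$ is rational and non-zero and $x$ is not rational. Hence $x'=h_{2^j-u}$, and $x=l_u$ after applying a reflection if $u=1$.

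Restricting to $P=P_m$, we obtain rational cycles on $P\times Q$:
$$f_u=1\times l_u+\pt\times h_{2^m-u}\ \text{ if $u$ has level $m$},\qquad f_u=1\times l_u\ \text{ if $u$ has higher level}.$$
(For level $\infty$ the class $l_u$ is itself rational.) Multiply the pull-backs of $f_{u_1},\dots,f_{u_n}$ and $\alpha$ on $P\times Q^n$, and push the product forward to $P$. The sum in the statement is the degree of the resulting rational class. It vanishes by Springer's theorem, since $P$ is anisotropic.
\end{proof}

We call this equality the \emph{relation of the tuple $(u_1,\dots,u_n)$ at $v$}. We now combine such relations at different places. For $0\le k<D/2$ we shall always write
$$d=D-2k,\qquad y=d+1 .$$
Call $k$ \emph{admissible} if $|d|_m\le b_m$ for all $m\ge1$. Let $J_k$ be the set of all $i\in\{0,\dots,k-1\}$ such that
\begin{equation}\label{J}
|y+i|_m+i<b_m\quad\text{for every $m\ge1$ with }\ 2^{m-1}\le|y+i|_m<2^m .
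\end{equation}
We denote by $\lambda[t:x]$ the value of $\lambda$ on the tuple with $x$ in position $t$ and $l_y$ in all other positions. The symbol $\lambda[t:x,\ t':x']$ is defined in the same way.

\begin{lem}\label{chain1}
If $k$ is admissible and $d\ge2$, then $\lambda(l_y,\dots,l_y,h_{d-1})=0$ for every locally rational functional $\lambda$ on $Q^{k+1}$.
\end{lem}

\begin{proof}
Put $d_0=d$. Given $d_j\ge2$, define $m_j$ by $2^{m_j-1}<d_j\le2^{m_j}$ and put $d_{j+1}=2^{m_j}-d_j$. We have $d_j=|d|_{m_j}\le b_{m_j}$. If equality holds, we put $r=j$ and stop. Otherwise $d_{j+1}\ge b_{m_j}-d_j\ge2$ by parity, and $m_{j+1}<m_j$. So the process stops.

Choose places $v_j$ with $|s_{v_j}|_{m_j}=b_{m_j}$. At $v_j$ the indices $d_j-1$ and $d_{j+1}+1$ have level $m_j$. The index $d_j+1$ has level $m_j$ if $j<r$, and higher level if $j=r$. For $j\ge1$ the level of $y$ at $v_j$ exceeds $m_j$, because $y>2^{m_0-1}\ge b_{m_j}$.

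Put $x_0=\lambda[k+1:h_{d-1}]$ and $x_{r+1}=0$. For $1\le j\le r$ put
$$x_j=\begin{cases}\sum_{t\le k}\lambda[t:l_{d_j+1},\ k+1:h_{d_j-1}]&\text{if $j$ is even},\\[2pt]
\sum_{t\le k}\lambda[t:h_{d_j-1},\ k+1:l_{d_j+1}]&\text{if $j$ is odd}.\end{cases}$$
The relation of $(y,\dots,y,d_1+1)$ at $v_0$ reads $x_0+x_1=0$. For $1\le j\le r$ consider the tuple with $d_j+1$ and $d_{j+1}+1$ in positions $t$ and $k+1$, and with $y$ elsewhere; the two entries are taken in this order if $j$ is even and in the opposite order if $j$ is odd. The sum over $t\le k$ of the relations of these tuples at $v_j$ reads $x_j+x_{j+1}=0$. Hence $x_0=0$.
\end{proof}

\begin{lem}\label{chain2}
If $i\in J_k$, then $\sum_t\lambda[t:h_{y+2i}]=0$ for every locally rational functional $\lambda$ on $Q^k$.
\end{lem}

\begin{proof}
Let $m_0>\dots>m_r$ be the integers $m$ occurring in \eqref{J}, and put $w_j=|y+i|_{m_j}$. Then
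$$w_0=y+i,\qquad w_{j+1}=2^{m_j}-w_j\ \ (j<r),\qquad w_r=2^{m_r-1}.$$
Choose $v_j$ with $|s_{v_j}|_{m_j}=b_{m_j}$. By \eqref{J}, the indices $w_j\pm i$ and $2^{m_j}-w_j\pm i$ have level $m_j$ at $v_j$. For $j\ge1$ the level of $y$ at $v_j$ exceeds $m_j$, since
$$y=2^{m_0}-(w_1+i)>2^{m_0}-b_{m_1}\ge2^{m_0-1}\ge b_{m_j}.$$

Let $x_0$ be the sum in the statement. If $r=0$, the relation of $(y,\dots,y)$ at $v_0$ reads $x_0=0$. Let $r\ge1$, and for $1\le j\le r$ put
$$x_j=\sum_{t\ne t'}\lambda[t:h_{w_j+i},\ t':l_{w_j-i}].$$
In the tuples below all unspecified entries are equal to $y$.

At $v_0$, sum over $t$ the relations of the tuples with $w_1-i$ in position $t$. This gives $x_0+x_1=0$. At $v_j$ with $1\le j<r$, sum over all ordered pairs $(t,t')$ the relations of the tuples with $w_j-i$ and $w_{j+1}-i$ in positions $t$ and $t'$. This gives $x_j+x_{j+1}=0$. At $v_r$, sum over all unordered pairs $\{t,t'\}$ the relations of the tuples with $w_r-i$ in both positions. This gives $x_r=0$. Hence $x_0=0$.
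\end{proof}

\section{Construction of some rational cycles}\label{s:global}

The Hasse--Minkowski theorem says that $\dim p_\an=\max_v\dim(p_{F_v})_\an$ for every form $p$ over $F$. There are only finitely many places with $\dim(p_{F_v})_\an\ge3$. If $a\in F^*$ is a non-square which is not a square at any of them, then
\begin{equation}\label{quadr}
\dim(p_{F(\sqrt a)})_\an\le2 .
\end{equation}

\begin{lem}\label{approx}
For every $m\ge1$ there are an $m$-fold Pfister form $\pi$ and an even-dimensional form $f$ over $F$ such that $\dim(q\perp-\pi\otimes f)_\an\le b_m$.
\end{lem}

\begin{proof}
Let $m\ge2$ and $\pi=\langle1,1\rangle^{\otimes m}$. By weak approximation, even-dimensional forms have arbitrary even signatures at the real places. Choose $f$ so that each signature of $\pi\otimes f$ is a multiple of $2^{m+1}$ nearest to the signature of $q$. At all other places $\pi\otimes f\in I^3$ is hyperbolic and $s_v\le4$. Thus $q\perp-\pi\otimes f$ has anisotropic dimension $|s_v|_m$ at every place $v$.

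Let $m=1$. Then $b_1=1$ if $D$ is odd. If $D$ is even, $b_1$ equals $0$ or $2$ according as the discriminant is trivial or not. So $q$ differs in the Witt ring from a form of dimension $b_1$ by some $p\in I^2F$. By \eqref{quadr}, $p$ becomes hyperbolic over a quadratic extension $F(\sqrt a)$. Hence $p_\an\simeq\langle1,-a\rangle\otimes f$, and $\dim f$ is even because $p$ has trivial discriminant.
\end{proof}

\begin{cor}\label{adm}
For every field extension $E/F$ and every $m\ge1$ we have $|\dim(q_E)_\an|_m\le b_m$.
\end{cor}

\begin{proof}
The anisotropic dimension of $(\pi\otimes f)_E$ is divisible by $2^{m+1}$ \cite[\S6]{EKM}, and it differs from that of $q_E$ by at most $b_m$.
\end{proof}

We need the following result of Vishik.

\begin{prop}[{\cite[Theorem~6.1]{Vi04}}]\label{vishik}
Let $\pi$ be an $m$-fold Pfister form, $f$ an even-dimensional form, and $P$ the quadric of $\pi\otimes f$. Then $M(P)\simeq\bigoplus_{j=0}^{2^m-1}N(j)$ for some motive $N$.
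\end{prop}

\begin{prop}\label{cycle}
Let $m\ge1$, $0<e<2^m$ and $i\ge0$ be integers such that $e+i\not\equiv D\bmod2$ and $e+i>b_m$. Then the cycle
$$\gamma=\sum_{t\equiv e}l_{t+i}\times h_{t-i}+\sum_{t\equiv-e}h_{t-i}\times l_{t+i}$$
on $\ov Q\times\ov Q$ is rational. Here the congruences are modulo $2^{m+1}$.
\end{prop}

\begin{proof}
Put $b=e+i-1\ge b_m$. By Lemma~\ref{approx}, after adding hyperbolic planes we find a form $p=\pi\otimes f$, with $\dim f$ even and large, which is a subform of codimension $b$ in the sum $q'$ of $q$ and a hyperbolic form. We use the notation $h_u$, $l_u$ also on the quadrics $P$ of $p$ and $Q'$ of $q'$. We claim that the cycle
$$\Gamma=\sum_{u\equiv1}l_u\times h_{u+2e-2}+\sum_{u\equiv-1}h_u\times l_{u-2e+2}$$
on $\ov P\times\ov P$ is rational. This is clear if $p$ is hyperbolic, so assume that it is not.

Let $N$ be as in Proposition~\ref{vishik}. Comparing Poincar\'e polynomials, we see that $N(j)$ has exactly one Tate motive in the dimension of each $l_u$ with $u\equiv-1-2j$ and of each $h_u$ with $u\equiv1+2j$, and no others. The non-zero class of $N$ in the middle dimension of $P$ corresponds to the class $h_3$ of $N(1)$. It is therefore rational, and so equals $h_1$.

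Compose the projection $M(P)\to N$ with the embedding $N(e-1)\to M(P)$. The resulting rational correspondence sends $h_u$ to $h_{u+2e-2}$ for $u\equiv1$, and $l_u$ to $l_{u-2e+2}$ for $u\equiv-1$. It kills the other basis elements, except possibly $l_1$. So it equals $\Gamma$ or $\Gamma+h_1\times h_{2e-1}$, which proves the claim.

The push-forward along $P\subset Q'$ sends $l_u$ to $l_{u+b}$ and $h_u$ to $h_{u-b}$. By \cite[Proposition~2]{Ro98}, $M(Q')$ is the sum of a twist of $M(Q)$ and of Tate motives. The projection to $M(Q)$ preserves the symbols $l_u$, $h_u$ with $u\in\Lambda$ and kills the others. Applied to both factors, these two maps take $\Gamma$ to $\gamma$. A different choice of $l_1$ changes $\gamma$ only by a rational cycle.
\end{proof}

\section{Cycles over function fields of Grassmannians}\label{s:num}

In this section $X$ is a product of flag varieties of $q$. We put $Y_0=\Spec F$, and $Y_k=\emptyset$ for $k>D/2$.

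For a geometrically integral projective homogeneous variety $Y$ let
$$R_Y(X)\subset H_Y(X)\subset\Ch(\ov X)$$
be the images of $R(Y\times X)$ and $H(Y\times X)$ under restriction to a geometric fiber over $Y$. These are graded rings, preserved by pull-backs and push-forwards. The ring $R_Y(X)$ consists of the $F(Y)$-rational classes.

For $0<k<D/2$ let $z\colon\Ch(\ov Q)\to\Ch(\ov{Y_k})$ be the incidence correspondence. Then $z(h_y)=1$, and $z(h_u)=0$ for $u>y$. For $0\le i<k$ put $z_i=z(l_{y+2i})$. This class has codimension $d+i$, and it is represented by the variety of subspaces meeting a fixed totally isotropic subspace of dimension $k-i$. For $I\subset\{0,\dots,k-1\}$ put $z_I=\prod_{i\in I}z_i$.

\begin{lem}\label{z}
We have $z_0\cdots z_{k-1}=\pt$, and the matrix $\big(\deg(z_Iz_{I'})\big)$ is invertible.
\end{lem}

\begin{proof}
The class $z_{k-1}$ is represented by the variety $Y^-$ of subspaces containing a fixed isotropic line. This is the Grassmannian of isotropic $(k-1)$-planes for a form of dimension $D-2$. Choosing the fixed subspaces in general position, we see that $z_{k-1}$ restricts to $0$ on $Y^-$, and that $z_i$ with $i<k-1$ restricts to the class $z_i$ of $Y^-$. So our matrix has the form $\left(\begin{smallmatrix}*&B\\B&0\end{smallmatrix}\right)$, where $B$ is the matrix for $Y^-$. Both assertions follow by induction on $k$.
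\end{proof}

\begin{prop}\label{nopoint}
Let $k<D/2$ be admissible and $Y=Y_k$. Then every class in $H_Y(Y_{k+1})$ has degree $0$.
\end{prop}

\begin{proof}
We may assume $d\ge2$. The incidence correspondence takes a zero-cycle of degree $1$ in $H_Y(Y_{k+1})$ to a class $x\in H_Y(Q)$ with $\deg(x\,h_{d-1})=1$. Lift $x$ to $\tilde x\in H(Y\times Q)$ and put
$$\lambda(x_0,\dots,x_{k-1},x')=\deg\Big(\tilde x\cdot\Big(\prod_{t=0}^{k-1}z(h^tx_t)\times x'\Big)\Big).$$
This functional is locally rational. By Lemma~\ref{z} we have $\lambda(l_y,\dots,l_y,h_{d-1})=1$, contrary to Lemma~\ref{chain1}.
\end{proof}

By Corollary~\ref{adm} and Proposition~\ref{nopoint}, an integer $k<D/2$ is admissible if and only if $q$ has Witt index exactly $k$ over $F(Y_k)$. We call $Y$ a \emph{special Grassmannian of index $k$} if either $Y=Y_k$ with $k<D/2$ admissible, or $k=D/2$, the discriminant is trivial and $Y$ is a component of $Y_k$. For the rest of the section we fix such a $Y$ and put $Y'=Y_{k+1}$.

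\begin{lem}\label{diag}
There are homogeneous classes $a_j,a_j^*\in R_Y(X)$ and $\theta\in R_Y(X\times X\times Y')$ such that $\deg(a_j^*a_{j'})=\delta_{jj'}$ and
$$\Delta_X=\sum_ja_j^*\times a_j+\pr_*\theta .$$
If $k<D/2$, the number of indices $j$ is $2^k$ for $X=Y$ and $2k$ for $X=Q$.
\end{lem}

\begin{proof}
Over $K=F(Y)$ the form $q$ is the sum of $k$ hyperbolic planes and an anisotropic form $q_0$. Let $\mathbb G_m$ act with weights $\pm j$ on the two isotropic lines of the $j$-th plane, and trivially on $q_0$. By \cite[\S3]{Br05}, $M(X_K)$ is a direct sum of twists of the motives of the connected components $Z$ of the fixed locus.

An invariant totally isotropic subspace is a sum of some of the $2k$ lines and of a totally isotropic subspace of $q_0$. The components involving only the lines are $K$-points. They give the classes $a_j,a_j^*$, and their number is as stated. For any other $Z$ the form $q_0$ is isotropic over $K(Z)$, so there is a rational map $Z\dashrightarrow Y'$. The closure of its graph, embedded diagonally into $Z\times Z\times Y'$, pushes forward to $\Delta_Z$. These cycles give $\theta$.
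\end{proof}

Let $\Phi(X)$ be the quotient of $H_Y(X)$ by the radical of the pairing $\deg(xx')$. By the projection formula, products, pull-backs and push-forwards pass to $\Phi$. The class $\pr_*\theta$ vanishes in $\Phi(X\times X)$ by Proposition~\ref{nopoint}. Thus $\Delta_X=\sum a_j^*\times a_j$ there. It follows that the $a_j$ form a basis of $\Phi(X)$, that $R_Y(X)\to\Phi(X)$ is surjective, and that
$$\Phi(X\times X')=\Phi(X)\otimes\Phi(X').$$

Put $A=\Phi(Y)$, and let $A_R\subset A_H\subset A$ be the images of $R(Y)$ and $H(Y)$.

\begin{lem}\label{LH}
Let $\tilde x_j\in R(Y\times X)$ be homogeneous classes whose restrictions to a fiber form a basis of $\Phi(X)$. Then the $\tilde x_j$ form an $A$-basis of $\Phi(Y\times X)$. For $T=R$ and for $T=H$, the image of $T(Y\times X)$ in $\Phi(Y\times X)$ is $\bigoplus_jA_T\,\tilde x_j$.
\end{lem}

\begin{proof}
Restriction to a fiber is reduction modulo the nilpotent ideal $A^{>0}$, which gives the first assertion. The matrix with entries $\pr_{Y*}(\tilde x_j\tilde x_{j'})\in A_R$ is invertible modulo this ideal, hence invertible over $A_R$. The coordinates of $\xi\in T(Y\times X)$ are obtained by applying its inverse to the elements $\pr_{Y*}(\xi\tilde x_j)\in A_T$.
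\end{proof}

\begin{prop}\label{key}
We have $A_R=A_H$. If $k<D/2$, this ring has a basis consisting of the $z_I$ with $I\cap J_k=\emptyset$.
\end{prop}

\begin{proof}
If $k=D/2$, then $Y$ is the maximal Grassmannian of a non-degenerate subform of codimension one in $q$ \cite[\S85]{EKM}, and $A=\Ch(\ov Y)$ for both forms. The case $k=0$ is trivial. So let $0<k<D/2$.

By Lemmas~\ref{z} and~\ref{diag}, the $z_I$ form a basis of $A$. Similarly, the classes $h_u,l_u$ with $u\ge y$ form a basis of $\Phi(Q)$. The image in $\Phi(Q\times Q)$ of a class from $H_Y(Q\times Q)$ is obtained by discarding all terms with an index smaller than $y$. Moreover, $h_u$ vanishes in $\Phi(Q)$ for $u<y$, so that
\begin{equation}\label{zh}
z(h_u)=\delta_{uy}\quad\text{in $A$, for all $u$}.
\end{equation}

\medskip\noindent\textit{Step 1: for $T=R$ or $H$, the ring $A_T$ is spanned by the products of those $z_i$ which it contains.}
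This is Vishik's argument from \cite{Vi05}. The rational cycle $\tilde z_i=(z\times z)\big(\Delta_Q\cdot(h^i\times1)\big)$ on $\ov Y\times\ov Y$ has image $z_i\otimes1+1\otimes z_i$ in $A\otimes A$, by \eqref{zh}. So Lemma~\ref{LH} applies to the products $\tilde z_{I'}$.

Let $a=\sum c_Iz_I\in A_T$ be homogeneous and non-zero. The coordinate of $1\otimes a$ at $\tilde z_{I'}$ is $\sum_{I\supset I'}c_Iz_{I\setminus I'}$, and it lies in $A_T$. Take $I$ of maximal cardinality with $c_I=1$, take $i\in I$, and put $I'=I\setminus\{i\}$. Since the $z_i$ have distinct positive codimensions, this coordinate equals $z_i$. Thus $z_i\in A_T$ for all $i\in I$. We subtract $z_I$ from $a$ and repeat.

\medskip\noindent\textit{Step 2: if $i\in J_k$, then $z_i\notin A_H$.}
Suppose that $a\in H(Y)$ has image $z_i$, and consider the locally rational functional
$$\lambda(x_0,\dots,x_{k-1})=\deg\Big(a\cdot\prod_{t=0}^{k-1}z(h^tx_t)\Big).$$
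Substitute $h_{y+2i}$ for $x_t$ and $l_y$ for the other arguments. The value can be computed in $A$. By \eqref{zh} it is $0$ for $t\ne i$, and it is $\deg(z_0\cdots z_{k-1})=1$ for $t=i$. This contradicts Lemma~\ref{chain2}.

\medskip\noindent\textit{Step 3: if $i\notin J_k$, then $z_i\in A_R$.}
There is an $m$ such that $e=|y+i|_m$ satisfies $0<e<2^m$ and $e+i\ge b_m$. As $e+i\equiv y\not\equiv b_m\bmod2$, the last inequality is strict. Let $\gamma$ be the rational cycle of Proposition~\ref{cycle}. Since $e\not\equiv-e\bmod2^{m+1}$, exactly one of the terms $l_{y+2i}\times h_y$ and $h_y\times l_{y+2i}$ occurs in $\gamma$. By \eqref{zh}, the pull-back of $(z\times z)(\gamma)$ to the diagonal of $Y\times Y$ has image $z_i$ in $A$.

\medskip
The three steps together prove the proposition.
\end{proof}

Combining Proposition~\ref{key} with Lemma~\ref{LH}, we obtain:

\begin{cor}\label{same}
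The rings $R(Y\times X)$ and $H(Y\times X)$ have the same image in $\Phi(Y\times X)$.
\end{cor}

\section{Proof of the main theorems and applications}\label{s:proof}

Let $\cR$ and $\cH$ be the categories built from geometrically cellular varieties in the same way as Chow motives, but with rational, respectively locally rational, correspondences modulo $2$ as morphisms. Their Hom-groups are finite. Hence both satisfy the Krull--Schmidt theorem, and an endomorphism of an indecomposable object is either invertible or nilpotent. For a geometrically integral $Y$, the \emph{upper motive} $U(Y)$ is the indecomposable summand of $M(Y)$ in $\cR$ with non-zero geometric $\Ch_0$.

We say that an object $N$ of $\cH$ \emph{lies over} a variety $Z$ if the projection $N\otimes M(Z)\to N$ has a section in $\cH$. If every component of $Z$ admits a rational map to $Z'$, then $N$ also lies over $Z'$. We call $q$ \emph{outer} if $D$ is even and the discriminant is non-trivial. In this case $L/F$ denotes the discriminant extension.

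In the following three statements $X$ is a product of flag varieties of $q$.

\begin{lem}\label{vertex}
Let $N$ be an indecomposable summand of $M(X)$ in $\cH$, and let $c$ be minimal with $V=\Ch_c(\ov N)\ne0$. If $q$ is outer, assume that $N$ does not lie over $\Spec L$. Then there are a special Grassmannian $Y$ and morphisms $f\colon M(Y)(c)\to N$ and $g\colon N\to M(Y)(c)$ in $\cH$ with $gf(\pt)=\pt$.
\end{lem}

\begin{proof}
Suppose that $N$ lies over $Y_j$; this is so for $j=0$. If $q$ is outer, then $j\neq D/2$, as $Y_{D/2}$ maps to $\Spec L$. So the components of $Y_j$ map rationally to a special Grassmannian, whose index is the Witt index of $q$ over their function fields. We may therefore choose a special Grassmannian $Y$ of maximal index $k$ over which $N$ lies, and then $N$ does not lie over $Y'=Y_{k+1}$.

Let $\varphi\colon N\to N\otimes M(Y)$ be a section. By the minimality of $c$ we have $\varphi(x)=x\times\pt$ for $x\in V$. Let $\beta$ be a correspondence from $N$ to a motive $N'$, given by a class in $H_Y$. It lifts to a morphism $\tilde\beta\colon N\otimes M(Y)\to N'$ in $\cH$. The morphism $\beta^\sharp=\tilde\beta\varphi\colon N\to N'$ belongs to $\cH$ and agrees with $\beta$ on $V$.

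Let $\epsilon$ be the projector of $N$, and take $a_j,a_j^*,\theta$ from Lemma~\ref{diag}. Apply the construction to $\beta=(\epsilon\otimes1)\theta\epsilon$, a correspondence from $N$ to $N\otimes M(Y')$. The endomorphism $\pr\circ\beta^\sharp$ of $N$ is not invertible, because $N$ does not lie over $Y'$. So it is nilpotent. By Lemma~\ref{diag} the operator
$$x\mapsto\sum_j\deg(a_j^*x)\,\epsilon(a_j)$$
is then invertible on $V$. In particular its square is non-zero, so $\deg(a_{j'}^*\,\epsilon(a_j))=1$ for some $a_j,a_{j'}$ of dimension $c$.

The class $\epsilon(a_j)\in V\cap H_Y(X)$ lifts to a morphism $f\colon M(Y)(c)\to N$ in $\cH$ with $f(\pt)=\epsilon(a_j)$. Since $\pt\in R_Y(Y)$, we may take $g=\big((a_{j'}^*\times\pt)\circ\epsilon\big)^\sharp$.
\end{proof}

\begin{lem}\label{down}
Let $M$ be an indecomposable summand of $M(X)$ in $\cR$, and let $Y$ be a special Grassmannian. Suppose that there are morphisms $f\colon M(Y)(c)\to M$ and $g\colon M\to M(Y)(c)$ in $\cH$ with $gf(\pt)=\pt$. Then $M\simeq U(Y)(c)$ in $\cR$.
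\end{lem}

\begin{proof}
By Corollary~\ref{same} there are rational correspondences $f',g'$ with the same images in $\Phi$ as $f,g$. Composing them with the projector of $M$ does not change these images, so we may regard them as morphisms to and from $M$. As $\pt\ne0$ in $\Phi(Y)$, we have $g'f'(\pt)=\pt$. Then $f'g'\in\End_\cR(M)$ is not nilpotent, hence invertible. So $M$ is a summand of $M(Y)(c)$ in $\cR$, and $0\ne f'(\pt)\in\Ch_c(\ov M)$.
\end{proof}

\begin{prop}\label{indec}
Every indecomposable summand $M$ of $M(X)$ in $\cR$ remains indecomposable in $\cH$.
\end{prop}

\begin{proof}
Decompose $M$ into indecomposable objects of $\cH$. If one of them, say $N$, satisfies the hypothesis of Lemma~\ref{vertex}, then $M\simeq U(Y)(c)$ by Lemma~\ref{down}. So the lowest non-zero Chow group of $\ov M$ is one-dimensional and is contained in that of $\ov N$. If this holds for all the summands $N$, there can be only one of them. This settles the case where $q$ is not outer.

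In that case we obtain more. The ring $\End_\cH(M)$ has residue field $\F_2$, since it acts on the lowest Chow group. If two indecomposable summands of $M(X)$ in $\cR$ become isomorphic in $\cH$, then Lemma~\ref{down} applies to both with the same $Y$ and $c$, so they are isomorphic in $\cR$. Consequently, for every summand $M'$ of $M(X)$ in $\cR$,
\begin{equation}\label{rad}
\End_\cR(M')\to\End_\cH(M')/\mathrm{rad}\quad\text{is surjective},
\end{equation}
where $\mathrm{rad}$ is the Jacobson radical.

It remains to consider the case where $q$ is outer and some summand $N$, with projector $\epsilon$, lies over $\Spec L$. Let $\sigma$ generate the Galois group of $L/F$. Let $B$ be the endomorphism ring of $M_L$ in the category $\cH$ of the number field $L$. A section of $N\otimes M(\Spec L)\to N$ is a pair $(\psi,\sigma\psi)$ with $\psi\in B$ and $\psi+\sigma\psi=\epsilon$.

By \eqref{rad}, applied to $q_L$, there is an $L$-rational $\psi'$ congruent to $\psi$ modulo $\mathrm{rad}\,B$. The radical is $\sigma$-stable, so the $F$-rational endomorphism $\psi'+\sigma\psi'$ of $M$ is congruent to $\epsilon$. It is therefore not nilpotent, hence invertible. Then $\epsilon$ is invertible in $B$, that is, $N=M$.
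\end{proof}

\begin{thm}\label{main}
Let $X$ be a finite product of flag varieties of a quadratic form $q$ over a number field. With coefficients in $\F_2$ or in $\Z$, every locally rational projector $\rho$ on $\ov X$ is conjugate to a rational projector by a locally rational automorphism of $M(\ov X)$.
\end{thm}

\begin{proof}
First take coefficients in $\F_2$. By Proposition~\ref{indec}, a complete decomposition $M(X)=\bigoplus M_j$ in $\cR$ is also complete in $\cH$. By the Krull--Schmidt theorem in $\cH$, the object $(X,\rho)$ is isomorphic to the sum of some of the $M_j$, and $(X,1-\rho)$ to the sum of the others. The two isomorphisms add up to the required automorphism.

Now take integer coefficients. By \eqref{quadr}, the group $\mathrm{SO}(q)$ becomes quasi-split over a quadratic extension of $F$. Over a field where it is quasi-split, the Galois group permutes the Schubert varieties, so all invariant classes on $\ov X\times\ov X$ are rational. Taking norms, we see that over $F$, and over each $F_v$, twice an invariant class is rational. Hence an invariant class is rational over one of these fields as soon as its reduction modulo $2$ is.

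Let $g$ be a locally rational automorphism modulo $2$ which conjugates the reduction of $\rho$ to a rational projector. The graded Galois module $\CH(\ov X)$ is a direct sum of copies of $\Z$ and $\Z[\Z/2]$. Their reductions modulo $2$ have local endomorphism rings, so by Gaussian elimination $g$ is a product of elementary and diagonal matrices. All such matrices lift to automorphisms of the graded Galois module $\CH(\ov X)$. Thus $g$ lifts to an invariant automorphism $\tilde g$. By the previous paragraph, $\tilde g^{\pm1}$ are locally rational and $\tilde g\rho\tilde g^{-1}$ is rational.
\end{proof}

The last assertion of Main Theorem~\ref{A} follows, since rational projectors and isomorphisms lift to Chow motives by Rost nilpotence \cite{CM06}.

\begin{rem}\label{binary}
Let us deduce the theorem of \cite{BSZ}. Suppose that each $M(Q_{F_v})$ has a summand geometrically isomorphic to a fixed sum $N$ of two Tate motives. The geometric projector is determined by $N$, unless $D$ is even and exactly one of the two Tate motives lies in the middle dimension. In that case the discriminant is trivial, and at each place where $q$ is not hyperbolic the summand is a twist of a Rost motive. Its top class is rational and its bottom class is not. So in the middle dimension the projector has image $\F_2h_1$ if the middle Tate motive is the top one of $N$, and kernel $\F_2h_1$ otherwise. Either condition leaves two projectors, which differ by the rational cycle $h_1\times h_1$. Hence the same projector serves at all places, and Theorem~\ref{main} applies.

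In rank four the isomorphism class is not enough. Take $q=\langle1,1,1,1,1,1,3,3\rangle$ over $\Q$ and $N=\F_2(2)\oplus\F_2(3)\oplus\F_2(5)\oplus\F_2(6)$. Over $\R$ the motive of $Q$ consists of Rost motives in dimensions $\{j,j+3\}$ with $0\le j\le3$. Over $\Q_p$ it is either split or, as for $p=3$, the sum of Tate motives and of Rost motives in dimensions $\{2,3\}$ and $\{3,4\}$. So $N$ occurs at every place. But the middle class of a global summand of this shape would equal $h_1$ over $\Q_3$ and differ from $h_1$ over $\R$.
\end{rem}

\begin{cor}\label{groups}
Let $G$ be an absolutely simple group of type $B_n$, $C_n$, $F_4$ or $G_2$ over a number field $F$, or the special unitary group of a hermitian form over a quadratic extension $L/F$. Then Theorem~\ref{main} holds for every projective $G$-homogeneous variety $X$.
\end{cor}

\begin{proof}
By Karpenko's theorems \cite[Theorem~3.5]{Ka13} and \cite[Theorem~1.1]{Ka10b}, each indecomposable summand of $M(X)$ is a twist of $U(Z)$ for a projective $G$-homogeneous variety $Z$, or of $M(\Spec L)$ in the unitary case. The latter has the local endomorphism ring $\F_2[\Z/2]$ in $\cH$. Two varieties with rational maps in both directions have isomorphic upper motives \cite[Corollary~2.15]{Ka13}. So, by Proposition~\ref{indec}, it suffices to find for each $Z\ne\Spec F$ a flag variety of a quadratic form which has points over the same fields as $Z$.

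For type $B_n$ this is clear. A group of type $C_n$ over a number field comes from a hermitian form over a quaternion algebra. Here, and in the unitary case, the existence of a point on $Z$ means either that the quaternion algebra splits, or that the Witt index of the quadratic trace form is at least a given number.

The Tits index of a group of type $G_2$ is governed by a $3$-fold Pfister form. For type $F_4$ the Albert algebra is reduced, since $H^3(F,\Z/3)=0$. The group is then split over an extension if and only if the Pfister form $f_3$ is hyperbolic there, and isotropic if and only if $f_5$ is \cite[\S\S8--9]{Se95}.

All these groups split over a quadratic extension, so the passage to integer coefficients is the same as in Theorem~\ref{main}.
\end{proof}

Let $Y$ be a projective homogeneous variety. By \cite[Theorem~5.1]{Ka10a}, its canonical $2$-dimension $\cdim_2Y$ is the top dimension in which $\ov{U(Y)}$ has a non-zero Chow group. Moreover,
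\begin{equation}\label{num}
\cdim_2Y=\min\{\dim a\mid a\in R(Y),\ \deg(aa')=1\text{ for some }a'\in R_Y(Y)\}.
\end{equation}
Indeed, the value $\cdim_2Y$ is attained by \cite[Proposition~1]{Ka11}. Conversely, given such homogeneous $a,a'$, lift $a'$ to $\tilde a'\in R(Y\times Y)$. The correspondence $\tilde a'\cdot(1\times a)$ fixes $\pt$, and its image consists of multiples of $a$. Some power of it is a projector with the same two properties.

\begin{cor}\label{cdim}
Let $q$ be a quadratic form of dimension $D$ over a number field, and let $k<D/2$ be admissible. With $b_m$ and $J_k$ defined by \eqref{bm} and \eqref{J}, we have
$$\cdim_2Y_k=\sum_{i\in J_k}(D-2k+i).$$
\end{cor}

\begin{proof}
By \eqref{num} and Proposition~\ref{key}, the left-hand side is the dimension of the class $\prod_{i\notin J_k}z_i$. It remains to use $z_0\cdots z_{k-1}=\pt$.
\end{proof}

Admissibility is no real restriction. Any $Y_k$ with $k<D/2$ is stably birational to a special Grassmannian, and a special Grassmannian of index $D/2$ is one of admissible index for a subform of codimension one.

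\begin{exple}\label{ex}
Let $F=\Q(\sqrt2)$ and $q=8\langle1\rangle\perp4\langle\sqrt2\rangle\perp\langle1,1,7\rangle$. Then $s_v$ equals $15$ and $7$ at the real places and $3$ at the places over $7$. Hence $b_1=1$, $b_2=3$, $b_3=7$, and $b_m=15$ for $m\ge4$. The index $k=3$ is admissible and $J_3=\{0,2\}$. So the $30$-dimensional variety $Y_3$ has canonical $2$-dimension $9+11=20$. Its local canonical $2$-dimension is $7$ at one real place and $0$ at all other places.
\end{exple}

Finally, we show that Theorem~\ref{main} does not extend to all absolutely simple groups.

\begin{thm}\label{counter}
Over every number field $F$ there is an absolutely simple group $G$ of type ${}^2A_3$ whose variety $Y$ of Borel subgroups carries a locally rational projector $\rho$ modulo $2$ such that no summand of $M(Y)$ is geometrically isomorphic to $(\ov Y,\rho)$.
\end{thm}

\begin{proof}
Choose a quadratic extension $L/F$ and two finite places $v_1,v_2$ split in $L$. An inner form of a given absolutely simple quasi-split group can be prescribed arbitrarily at all places except one finite place, provided that it is quasi-split almost everywhere \cite[Theorem~1]{PR06}. So there is a simply connected group $G$ of type ${}^2A_3$, associated with $L$, which is quasi-split outside $v_1,v_2$, and which at $v_1$ is $\mathrm{SL}_1$ of a division algebra of degree $4$.

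The group $\CH^1(\ov Y)$ is the weight lattice, with basis $\omega_1,\omega_2,\omega_3$. A Galois invariant weight is rational if and only if its Tits algebra is split \cite{MT95}. Let $\omega\in\Ch^1(\ov Y)$ be the class of $\omega_2$, and let $\ell$ be the class of the Schubert curve dual to $\omega_2$. Then $\ell\in R_Y(Y)$, because $G$ is quasi-split over $F(Y)$. We need three facts.

(a) \emph{The class $\omega$ is locally rational.} This is clear where $G$ is quasi-split. At $v_1$ and $v_2$ the group is of inner type, so the root $\omega_2-2\omega_1$ is rational.

(b) \emph{The class $\omega\times1+1\times\omega$ is rational.} Indeed, $\omega_2\times1-1\times\omega_2$ is invariant and has split Tits algebra.

(c) \emph{We have $\deg(x\ell)=0$ for every $x\in R(Y)$ of codimension $1$.} Indeed, let $\sum n_j\omega_j$ be a rational weight. Invariance gives $n_1=n_3$, and the place $v_1$ gives $n_1+2n_2+3n_3\equiv0\bmod4$. So $n_2$ is even.

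Let $c=\cdim_2Y$. Choose $a\in R(Y)$ of dimension $c$ and $a'\in R_Y(Y)$ as in \eqref{num}, and lift $a'$ to a homogeneous $\tilde a'\in R(Y\times Y)$. By (b), the class
$$x=\pr_{1*}\big(\tilde a'\cdot(1\times a)\cdot(\omega\times1+1\times\omega)\big)$$
of codimension $1$ is rational. Put $a''=\tilde a'_*(\ell)\in R_Y(Y)$. By (c),
$$0=\deg(x\ell)=\deg(aa')+\deg(a\omega a''),$$
so $\deg(a\omega a'')=1$.

Lift $a''$ to a homogeneous $\tilde a''\in R(Y\times Y)$. By (a), the correspondence $\tilde a''\cdot(1\times a\omega)$ is locally rational. It fixes $\pt$, and its image lies in dimensions smaller than $c$. Some power of it is a projector $\rho$ with the same properties. A summand of $M(Y)$ geometrically isomorphic to $(\ov Y,\rho)$ would contain $U(Y)$. This is impossible, since $\Ch_c(\ov{U(Y)})\ne0$.
\end{proof}

\end{document}
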